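\documentclass[11pt,letterpaper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\let\eps\varepsilon
\newcommand{\bell}{\bm{\ell}}
\newcommand{\vecE}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title{Approximate Equilibria in Oligopolistic Data Markets\\ against All Convex Deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Data sellers who compete for budget-constrained buyers may have no Nash equilibrium in prices. Chaudhury, Garg, Sharma and Song showed that there is always a profile of piecewise-linear convex (PLC) prices from which no seller can more than double her revenue by switching to a \emph{linear} price. We strengthen this in two ways. The factor $2$ can be achieved against \emph{all} PLC deviations, and against linear deviations it can be lowered to $e/(e-1)\approx1.582$. These results are the endpoints of an explicit trade-off curve, which extends to unrestricted prices and convex deviations with arbitrarily small loss. The whole curve is exactly optimal if a platform may charge commissions that depend on the buyer and the seller. Without commissions, we show that the two factors cannot be lowered to $13/8$ and $7/5$, respectively.
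\end{abstract}

\section{Introduction}

A dataset can be sold to every buyer at once, so competing data sellers are limited by the buyers' budgets and not by supply. Chaudhury, Garg, Sharma and Song~\cite{CGSS} model this competition as a game. Sellers post prices, and each buyer spends her budget on the bundle that most improves her predictions. A pure Nash equilibrium (NE) need not exist, so it is natural to ask how closely one can be approximated.

\paragraph{Linear and PLC pricing.}
A linear price charges the same amount for every record. A PLC pricing function cuts the dataset into \emph{shards} and gives each shard its own unit price. It is shown in~\cite{CGSS} that linear pricing may have no $1.363$-approximate NE, and that PLC pricing may have no exact NE.

\paragraph{The known guarantee.}
The main positive result of~\cite[Theorem~3]{CGSS} lets each seller draw her unit prices from an arbitrary finite set. It gives a PLC profile at which no linear deviation gains more than a factor of $2$. Linear prices are a small part of the strategy space, so this does not give an approximate NE of the PLC game. It also leaves the best factor against linear deviations open.

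\subsection{Our Contributions}

Call a PLC profile \emph{$(c_1,c_2)$-stable} if no seller can gain more than a factor of $c_1$ by a linear deviation, or more than a factor of $c_2$ by a PLC deviation. Here $c_1,c_2\in(1,\infty]$, and $\infty$ means that there is no requirement. Define
\[ J(c_1,c_2):=\int_0^1\frac{ds}{\min(c_1-s,\;c_2-1)}. \]

\begin{enumerate}
\item Our main result is that every market has a $(c_1,c_2)$-stable profile whenever $J(c_1,c_2)\le1$ (Theorem~\ref{thm:main}). In particular, the PLC game has a $2$-approximate NE, and some profile is $e/(e-1)$-stable against linear deviations. Intermediate pairs such as $(1.7,\,2.1)$ are also achievable.

\item Finite price sets are not essential. Up to a factor $1+\eps$, the same guarantees hold against every linear price and every convex pricing function, with no assumption on tie-breaking (Theorem~\ref{thm:cont}).

\item Some markets have no $7/5$-stable profile against linear deviations, and some have no $13/8$-approximate NE in the PLC game (Theorem~\ref{thm:lb}). Since $13/8>e/(e-1)$, the two classes of deviations have different optimal factors.

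\item Our main result still holds if each seller keeps only a buyer-dependent share of each payment. For such markets the condition $J(c_1,c_2)\le1$ is necessary as well as sufficient (Theorem~\ref{thm:tight}).
\end{enumerate}

\begin{center}
\begin{tabular}{lcccc}
\hline
Deviations & Achieved in \cite{CGSS} & Achieved here & Impossible & Optimum with commissions\\
\hline
Linear & $2$ & $e/(e-1)$ & $7/5$ & $e/(e-1)$\\
All PLC & none & $2$ & $13/8$ & $2$\\
\hline
\end{tabular}
\end{center}

We do not determine the optimal factors without commissions. Theorem~\ref{thm:tight} shows that an improvement would have to use the fact that sellers keep what buyers pay them. Our lower bounds use seller-specific price sets, some of them singletons, as the model of~\cite[Theorem~3]{CGSS} allows. We do not claim them for unrestricted prices.

\subsection{Related Work}

We take the model and the residual-budget description of revenue from~\cite{CGSS}. For a monopolist, linear pricing is studied in~\cite{Mono1}, and PLC pricing is shown to be optimal in~\cite{Mono2}. Chaudhury, Garg, Huang and Sharma~\cite{RARE} keep linear prices and obtain existence, through the KKM lemma, for a solution concept in which rivals may answer a deviation. We keep Nash's test, in which rivals do not react. Price competition under budgets is also studied in~\cite{BLS,LT}.

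Our fixed-point step uses Nash's map~\cite{Nash}, as does~\cite{CGSS}, and amounts to Peleg's KKM lemma for products of simplices~\cite{Peleg}. The factor $2$ resembles the guarantee for stationary points of monotone DR-submodular functions~\cite{HSK}, and the integral behind $e/(e-1)$ is familiar from online matching~\cite{KVV}. Using auxiliary players as comparators, as we do in Section~\ref{sec:tight}, is a standard idea from hardness proofs for equilibria~\cite{DGP}.

\section{Preliminaries}

Write $[t]=\{1,\dots,t\}$ and $x^+=\max(x,0)$. Let $\Delta_t$ be the probability simplex in $\mathbb R^t$, with vertices $\vecE^{(1)},\dots,\vecE^{(t)}$.

A market has $n$ buyers and $m$ sellers. Buyer $i$ has a budget $b_i\ge0$ and a value $\tau_{i,j}\ge0$ per unit of dataset $j$. Seller $j$ has unit prices $0<p_{j,1}<\dots<p_{j,m_j}$. Her strategy is a vector $\bell_j\in\Delta_{m_j}$ of shard lengths, and the linear strategies are the vertices. A seller with only one price is called \emph{passive}.

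Buyer $i$ ignores datasets of value zero. She ranks the other shards by increasing $p_{j,k}/\tau_{i,j}$, with ties resolved in a fixed order, and buys them greedily until her budget runs out. Let $\rho_{i,j}(\bell)$ be her payment to seller $j$. The seller's revenue is
\[ r_j(\bell)=\sum_{i}\omega_{i,j}\,\rho_{i,j}(\bell). \]
In a \emph{standard market}, which is the model of~\cite{CGSS}, every $\omega_{i,j}$ is $1$. In a \emph{market with commissions}, the shares $\omega_{i,j}\in[0,1]$ are arbitrary.

\begin{definition}
A profile $\bell$ is \emph{$(c_1,c_2)$-stable} if, for every seller $j$,
\[ \max_{k\in[m_j]}r_j(\vecE^{(k)},\bell_{-j})\le c_1r_j(\bell)
\qquad\text{and}\qquad
\max_{\bell_j'\in\Delta_{m_j}}r_j(\bell_j',\bell_{-j})\le c_2r_j(\bell). \]
An inequality is omitted if its factor is $\infty$.
\end{definition}

\subsection{Buyer Behavior for PLC Pricing}

Fix a seller $j$, drop her index, and write $K=m_j$. Let $L_k=\sum_{t\le k}p_t\ell_t$ be the total price of her first $k$ shards, with $L_0=0$. The \emph{residual budget} $\gamma_{i,k}$ is the positive part of $b_i$ minus the total price of the rival shards that buyer $i$ ranks before shard $k$. If $\tau_{i,j}=0$, set $\gamma_{i,k}=0$.

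The residual budget is non-increasing in $k$, continuous in $\bell_{-j}$, and independent of $\bell_j$. Buyer $i$ pays $\min(p_k\ell_k,(\gamma_{i,k}-L_{k-1})^+)$ for shard $k$, so revenues are continuous in $\bell$. The linear price $p_k$ earns
\[ R_k:=\sum_i\omega_i\min(p_k,\gamma_{i,k}). \]

\begin{lemma}\label{lem:pay}
Buyer $i$'s total payment for the first $k$ shards is $\rho_i^{k}=\max_{t\le k}\min(L_t,\gamma_{i,t})$. In particular, $\rho_i=\max_{t\le K}\min(L_t,\gamma_{i,t})$.
\end{lemma}
\begin{proof}
The case $k=1$ is clear, and we use induction. If $\gamma_{i,k}\le L_{k-1}$, she pays nothing for shard $k$, and the new term is at most $\min(L_{k-1},\gamma_{i,k-1})$. Otherwise she buys all earlier shards in full and pays $\min(L_k,\gamma_{i,k})$ in total. This is at least $L_{k-1}$, so it is the largest term.
\end{proof}

\section{Non-Existence of Approximate NE for PLC Pricing}\label{sec:lb}

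\begin{theorem}\label{thm:lb}
There is a standard market with no $(7/5,\infty)$-stable profile, and there is a standard market with no $(\infty,13/8)$-stable profile.
\end{theorem}

In this section, fix $c\in(1,2)$ and one of the two classes of deviations. \emph{Stable} means $(c,\infty)$-stable or $(\infty,c)$-stable accordingly. In both cases, no linear deviation gains more than a factor of $c$.

\subsection{Preliminary Observations}

We first describe the idea informally. Suppose that rivals absorb exactly what a buyer has left after paying for a seller's cheap shards. The seller can then withdraw these shards, collect the same money with a short expensive shard, and reuse the freed length elsewhere.

The obstacle is that a rival who is not being paid may still keep a fraction $1-1/c$ of her dataset in the way, which spoils the deviation. We reduce this fraction by placing each rival inside a smaller copy of the same construction.

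\begin{definition}
A \emph{$(z,G)$-gadget} is a standard market with a distinguished seller, the \emph{root}, satisfying two conditions. The root's highest price is at least $G$ times each of her other prices. In every stable profile, her other shards have total length at least $z$. We call $z$ \emph{enforceable} if a $(z,G)$-gadget exists for every $G>1$.
\end{definition}

If some $z>1$ is enforceable, then its gadgets have no stable profile.

The value $1/c$ is enforceable. Give the root the prices $1$ and $G$, and add a passive seller with price $1$. A single buyer has budget $1$ and ranks the passive dataset between the root's two shards. The root earns the length of her cheap shard, and the linear price $1$ would earn $1$.

\subsection{Amplifying the Inapproximability}

The next lemma builds a new root from old ones. It is proved in Appendix~\ref{app:amp}.

\begin{lemma}\label{lem:amp}
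Let $z\in[1/c,1]$ be enforceable, let $A\in(0,1]$, and let $w_1,w_2,w_3\in(0,1]$ be rational. Put
\[ \theta=(c-1)(1-z),\qquad \psi(x)=\big(z\min(x,A)-\theta A\big)^+. \]
For all $\eps>0$ and $G>1$, there are $M\ge G$ and a standard market containing a seller with prices $M,M^2,M^3,M^4$, such that the following holds. In every stable profile, her shard lengths $x_1,\dots,x_4$ and the sum $S=\sum_{k\le3}w_kx_k$ satisfy
\begin{equation}\label{eq:amp-lin}
cS\ge w_k+\sum_{t<k}w_t\psi(x_t)-\eps\qquad(k\in[3]).
\end{equation}
If PLC deviations are allowed, they also satisfy
\begin{equation}\label{eq:amp-plc}
cS\ge w_k+\sum_{t\in[3]\setminus\{k\}}w_t\psi(x_t)-\eps\qquad(k\in[3]).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $z\in[1/c,1]$ be enforceable. We apply Lemma~\ref{lem:amp} with a small $\eps$ and show that $\zeta:=x_1+x_2+x_3\ge z+0.001$ in every stable profile. Then $z+0.001$ is enforceable. Starting from $1/c$, finitely many such steps give an enforceable value above $1$.

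\paragraph{Linear deviations, $c=7/5$.}
Take $A=1$ and $w=(1,v^{-1},v^{-2})$, where $v=13/10$ if $z\le9/10$ and $v=7/5$ otherwise. Put $s_1=x_1$ and $s_2=x_1+x_2/v$. Since $\psi(x)\ge zx-\theta$, inequality~\eqref{eq:amp-lin} gives
\[ cS\ge1-\eps,\qquad zs_1\le cS-v^{-1}+\theta+\eps,\qquad zs_2\le cS-v^{-2}+\theta(1+v^{-1})+\eps. \]
Substituting the last two bounds into the identity $\zeta=v^2S-(v-1)s_1-(v^2-v)s_2$ yields
\[ z\zeta\ge\big(zv^2-c(v^2-1)\big)S+2-2/v-\theta(v^2+v-2)-O(\eps). \]
For both values of $v$, the coefficient of $S$ is positive because $z\ge5/7$. So we may use $S\ge(1-\eps)/c$, and we obtain $z(\zeta-z)\ge Q_v(z)-O(\eps)$, where
\[ Q_v(z)=-z^2+\tfrac57v^2z+3-v^2-\tfrac2v-\tfrac25(1-z)(v^2+v-2). \]
This function is concave in $z$, and
\[ Q_{13/10}(\tfrac57)>0.010,\quad Q_{13/10}(\tfrac9{10})>0.008,\quad Q_{7/5}(\tfrac9{10})>0.007,\quad Q_{7/5}(1)>0.011. \]
Hence $\zeta-z\ge0.007-O(\eps)$.

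\paragraph{PLC deviations, $c=13/8$.}
Take $w=(1,1,1)$, so that $S=\zeta$. Put
\[ A=\frac{2z^2}{3(z+\theta)}\le\frac23,\qquad \mu=(z-\theta)A>0. \]
Let $x\ge x'$ be the two largest of $x_1,x_2,x_3$. If $x\ge A$, then $\psi(x)=\mu$. Otherwise,
\[ \psi(x)+\psi(x')\ge\tfrac23z\zeta-2\theta A=\mu-\tfrac23z(z-\zeta). \]
In both cases $\psi(x)+\psi(x')\ge\mu-(z-\zeta)^+$. Applying~\eqref{eq:amp-plc} to the remaining index gives
\begin{equation}\label{eq:step}
c(\zeta-z)+(z-\zeta)^+\ge1+\mu-cz-\eps=\frac{h(z)}{24(3z+5)}-\eps,
\end{equation}
where $h(z)=208z^3-197z^2-123z+120$.

The polynomial $h$ is convex on $[1/2,1]$, with $h(6/7)=282/343$ and $h'(6/7)=-111/49$. Its tangent at $6/7$ shows that $h\ge171/343$ on this interval. So the right side of~\eqref{eq:step} exceeds $0.0025-\eps$. The left side is non-positive if $\zeta\le z$. Hence $\zeta>z$, and $\zeta-z\ge(0.0025-\eps)/c\ge0.001$.
\end{proof}

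\section{Approximate NE for PLC Pricing}\label{sec:main}

We now prove our main result.

\begin{theorem}\label{thm:main}
If $J(c_1,c_2)\le1$, then every market, with or without commissions, has a $(c_1,c_2)$-stable profile. In particular, it has a $(2,2)$-stable profile and an $\big(\frac e{e-1},\,1+\frac e{e-1}\big)$-stable profile.
\end{theorem}

For $c_1\le c_2\le c_1+1$, direct integration gives
\[ J(c_1,c_2)=\frac{c_1-c_2+1}{c_2-1}+\ln\frac{c_2-1}{c_1-1}, \]
and this equals $1$ at both of the pairs above. We may assume that $c_1$ and $c_2$ are finite, since $J(c_1,\infty)=J(c_1,c_1+1)$ and $J(\infty,c_2)=J(c_2,c_2)$.

The proof has three steps. We first reduce stability to one condition for each price. We then show that, in any profile, each seller uses some price that satisfies its condition. Finally, a fixed-point argument makes all the conditions hold at once.

\paragraph{Marginal revenue.}
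Fix a profile $\bell$ and a seller $j$, and write $r=r_j(\bell)$. Define the \emph{marginal revenue} of her $k$th price as
\[ W_k:=p_k\sum_i\omega_i\,\one[\gamma_{i,k}>\rho_i]. \]
Revenue is not concave in the seller's own strategy. Even so, marginal revenues control all of her deviations.

\begin{lemma}\label{lem:dev}
For every $\bell'_j\in\Delta_K$, we have $r_j(\bell'_j,\bell_{-j})\le r+\max_kW_k$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pay}, after the deviation buyer $i$ pays $\min(L'_t,\gamma_{i,t})$ for some $t$. If $\gamma_{i,t}\le\rho_i$, this is at most $\rho_i$. Otherwise $\gamma_{i,k}>\rho_i$ for every $k\le t$. In both cases she pays at most
\[ \rho_i+\sum_kp_k\ell'_k\,\one[\gamma_{i,k}>\rho_i]. \]
Summing with weights $\omega_i$ gives the bound $r+\sum_k\ell'_kW_k$.
\end{proof}

Call the index $k$ \emph{safe} for seller $j$ at $\bell$ if
\[ R_k\le c_1r\qquad\text{and}\qquad W_k\le(c_2-1)r. \]
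By Lemma~\ref{lem:dev}, a profile is $(c_1,c_2)$-stable if every index of every seller is safe.

\paragraph{Some price in use is safe.}
The next lemma is the only place where we use the condition on $J$.

\begin{lemma}\label{lem:safe}
If $J(c_1,c_2)\le1$, then for every profile $\bell$ and every seller $j$, some $k\in\supp(\bell_j)$ is safe.
\end{lemma}
\begin{proof}
Let $s_k=\sum_i\omega_i\rho_i^k$ be the revenue from the first $k$ shards, so that $0=s_0\le\dots\le s_K=r$. Define
\[ F_k=\{i:\gamma_{i,k}\ge L_k\},\qquad V_k=p_k\sum_{i\in F_k}\omega_i,\qquad s_k^-=s_k-V_k\ell_k. \]
Each buyer in $F_k$ pays $p_k\ell_k$ for shard $k$. Hence
\[ s_k^-\ge s_{k-1}\qquad\text{and}\qquad s_k^-\ge\sum_{i\notin F_k}\omega_i\rho_i^k. \]

For $i\notin F_k$, Lemma~\ref{lem:pay} gives $\gamma_{i,k}=\min(L_k,\gamma_{i,k})\le\rho_i^k\le\rho_i$. Such a buyer contributes nothing to $W_k$, and at most $\omega_i\rho_i^k$ to $R_k$. A buyer in $F_k$ contributes at most $\omega_ip_k$ to each. Therefore
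\begin{equation}\label{eq:VW}
W_k\le V_k\qquad\text{and}\qquad R_k\le V_k+s_k^-.
\end{equation}

Suppose that no index in the support is safe, and let $\phi(s)=\min(c_1r-s,(c_2-1)r)$. By~\eqref{eq:VW}, every $k$ in the support satisfies $V_k>\phi(s_k^-)\ge0$. In particular $r\ge V_k\ell_k>0$, so $\phi$ is positive and non-increasing on $[0,r]$. Thus
\[ \ell_k=\frac{s_k-s_k^-}{V_k}<\int_{s_k^-}^{s_k}\frac{ds}{\phi(s)}\qquad\text{for all }k\in\supp(\bell_j). \]
The intervals $[s_k^-,s_k]$ lie in $[0,r]$ and have disjoint interiors. Summing over the support gives
\[ 1<\int_0^r\frac{ds}{\phi(s)}=J(c_1,c_2), \]
which is a contradiction.
\end{proof}

\paragraph{Making every price safe.}
We use Brouwer's theorem: a continuous map from a non-empty compact convex subset of $\mathbb R^d$ to itself has a fixed point.

\begin{lemma}\label{lem:fix}
If $J(c_1,c_2)\le1$, there is a profile at which every index of every seller is safe.
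\end{lemma}
\begin{proof}
Let $C_{j,k}$ be the set of profiles at which $k$ is safe for seller $j$. The functions $r$, $R_k$, $\gamma_{i,k}$ and $\rho_i$ are continuous. The function $W_k$ is lower semicontinuous, because its indicators are given by strict inequalities. So $C_{j,k}$ is closed. It is non-empty, by Lemma~\ref{lem:safe} applied with $\bell_j=\vecE^{(k)}$.

Let $g_{j,k}(\bell)$ be the Euclidean distance from $\bell$ to $C_{j,k}$. The map
\[ f(\bell)_{j,k}=\frac{\ell_{j,k}+g_{j,k}(\bell)}{1+\sum_tg_{j,t}(\bell)} \]
is a continuous self-map of $\prod_j\Delta_{m_j}$, so it has a fixed point $\bell^*$.

Fix a seller $j$. By Lemma~\ref{lem:safe}, some $k$ has $\ell^*_{j,k}>0$ and $g_{j,k}(\bell^*)=0$. The fixed-point equation for this coordinate forces $\sum_tg_{j,t}(\bell^*)=0$. Hence $\bell^*\in C_{j,t}$ for every $t$.
\end{proof}

Lemmas~\ref{lem:dev} and~\ref{lem:fix} together prove Theorem~\ref{thm:main}.

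\begin{remark}
In the profile constructed in~\cite{CGSS}, every price in use is a best linear response. Lemma~\ref{lem:safe} therefore shows that this profile is already $e/(e-1)$-stable against linear deviations.
\end{remark}

\subsection{Unrestricted Prices}

A \emph{convex pricing function} is a continuous, non-decreasing, convex function $f$ on $[0,1]$ with $f(0)=0$. It charges $f(x)$ for a fraction $x$ of the dataset. Each buyer chooses a utility-maximizing affordable bundle among the datasets that she values.

\begin{theorem}\label{thm:cont}
Let $c_1,c_2$ be finite with $J(c_1,c_2)\le1$, and let $\eps\in(0,1]$. For any budgets and values, there is a PLC profile at which no seller gains more than a factor of $(1+\eps)c_1$ by any linear price, or more than a factor of $(1+\eps)c_2$ by any convex pricing function. Here revenues are those of a standard market, and buyers may break ties arbitrarily.
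\end{theorem}
\begin{proof}
Discard the sellers whom no buyer with a positive budget values, as they always earn zero. For every other seller, let
\[ q_j=\max_{i:\,\tau_{i,j}>0}\ \frac{b_i\tau_{i,j}}{\sum_{j'}\tau_{i,j'}}>0. \]
Give her a geometric grid of prices with ratio $1+\eps$, from $p_1\le q_j/(2c_1n)$ to $p_K>c_2\sum_ib_i$. Scale the grids generically, so that no buyer has a tie between two shards. Take the profile of Lemma~\ref{lem:fix}, and fix a seller $j$.

For real $p>0$, let $\gamma_i(p)$ be the residual budget after all rival shards whose value per unit of money strictly exceeds $\tau_{i,j}/p$. It is zero if $\tau_{i,j}=0$. This function is non-increasing, and $\gamma_i(p_k)=\gamma_{i,k}$. Put
\[ R(p)=\sum_i\min(p,\gamma_i(p)),\qquad W(p)=p\cdot|\{i:\gamma_i(p)>\rho_i\}|,\qquad W(0)=0. \]

Suppose that the seller deviates to $f$ and that buyer $i$ buys a fraction $x$. Let $t<x$ have right derivative $f'(t)>0$. The buyer must purchase in full every rival shard whose value per unit of money exceeds $\tau_{i,j}/f'(t)$, since otherwise she could profitably move money to it. So $f(x)\le\gamma_i(f'(t))$. It follows that the linear price $p$ earns at most $R(p)$. It also follows that
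\[ f(x)\le\rho_i+\int_0^1f'(t)\,\one[\gamma_i(f'(t))>\rho_i]\,dt, \]
because either $f(x)\le\rho_i$ or the indicator is $1$ for all such $t$. Hence $f$ earns at most $r+\sup_pW(p)$.

It remains to show that $R(p)\le(1+\eps)c_1r$ and $W(p)\le(1+\eps)(c_2-1)r$ for all $p>0$.
\begin{itemize}
\item If $p_k\le p\le p_{k+1}$, then $R(p)\le(1+\eps)R_k$ and $W(p)\le(1+\eps)W_k$, and $k$ is safe.
\item If $p>p_K$, then $R(p)\le\sum_i\gamma_{i,K}=R_K$. Moreover, $W_K$ is an integer multiple of $p_K$ and $W_K\le(c_2-1)r<p_K$. So $W_K=0$, and hence $W(p)=0$.
\item If $p<p_1$, choose a grid price $p_k\in[q_j/2,q_j]$ and a buyer $i$ attaining $q_j$. The rival shards that she ranks before shard $k$ cost at most $p_k\sum_{j'\ne j}\tau_{i,j'}/\tau_{i,j}\le b_i-p_k$. So $c_1r\ge R_k\ge q_j/2$, and both $R(p)$ and $W(p)$ are at most $np_1\le r$. This suffices, since $J(c_1,c_2)\le1$ implies $c_2\ge2$.\qedhere
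\end{itemize}
\end{proof}

\section{Optimality in Markets with Commissions}\label{sec:tight}

In Section~\ref{sec:lb}, rivals absorbed the remainder of a budget only roughly. With commissions, we can force them to do so with any desired precision. This gives a converse to Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:tight}
If $J(c_1,c_2)>1$, then some market with commissions, in which all shares are positive, has no $(c_1,c_2)$-stable profile.
\end{theorem}

It suffices to give a market in which shares may be zero. Indeed, revenues and best deviation revenues are jointly continuous in the profile and the shares, and the set of profiles is compact. So non-existence survives a small perturbation of the shares.

Let $c=\min(c_1,c_2)$. We have $c<2$, because $J(c_1,c_2)\le1$ when both factors are at least $2$. At a $(c_1,c_2)$-stable profile, no linear deviation gains more than a factor of $c$. Define $\eta\in(0,1/4)$, $a$ and $a'$ by
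\[ 1/c=1/2+2\eta,\qquad a=1/\eta,\qquad a'=(a+1)/\eta. \]

\paragraph{The market.}
Choose a large integer $T$, and put $K=T^2$ and $w_k=1-(k-1)/K$ for $k\in[K]$. Then choose a small $\eps\le\eta/a'$ and a large $M>a/\eps$.

The \emph{main seller} has prices $p_k=M^k$ for $k\in[K+1]$. We write $x_k$ for her shard lengths. A passive seller, the \emph{sink}, has a price above every budget.

Each level $k\in[K]$ has two more sellers and five buyers, whose prices and budgets we state in units of $p_k$. The \emph{tracker} has prices $\eps$ and $a$. The \emph{monitor} has prices $\eps$ and $a'$. Each buyer values only the sellers named in her row below, and only the seller in the last column has a positive share of her payments. A seller's name on its own stands for both of her shards.

\begin{center}
\begin{tabular}{ccll}
\hline
Buyer & Budget & Ranking of shards & Share\\
\hline
1 & $a/2$ & main $1,\dots,k$; tracker; other main shards & main: $w_k/p_k$\\
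2 & $a/2$ & main $1,\dots,k$; tracker; cheap monitor; sink; the rest & monitor: $1$\\
3 & $a'$ & monitor & monitor: $\eps^2$\\
4 & $a'/2$ & monitor; tracker & tracker: $1$\\
5 & $\eps$ & cheap tracker; sink; expensive tracker & tracker: $1$\\
\hline
\end{tabular}
\end{center}

A buyer's value for a dataset rescales the positions $p/\tau$ of all its shards by a common factor. Since $M>a/\eps$, the tracker's shards fit strictly between two consecutive main shards. So suitable values realize all of these rankings.

Fix a level $k$. Let $y$ and $y'$ be the lengths of the expensive shards of the tracker and the monitor. Their datasets cost $d=\eps(1-y)+ay$ and $d'=\eps(1-y')+a'y'$ in total. The first $k$ main shards cost $u=L_k/p_k$, which satisfies $x_k\le u\le\min(1,x_k+1/M)$. Put
\[ \lambda=a/2-u-d. \]

\begin{lemma}\label{lem:track}
In every $(c_1,c_2)$-stable profile, $0<\lambda<\eps$ at every level.
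\end{lemma}
\begin{proof}
In units of $p_k$, the monitor and the tracker earn, respectively,
\[ \min\big(\eps(1-y'),\lambda^+\big)+\eps^2d'
\qquad\text{and}\qquad
\min\big(d,(a'/2-d')^+\big)+\eps(1-y). \]

Suppose $\lambda\ge\eps$. The monitor's cheap price would earn at least $\eps$, so $1-y'\ge1/c-\eps a'\ge1/2+\eta$. Hence $a'/2-d'\ge\eta a'-\eps\ge a$. The tracker's expensive price would then earn $a$, so $d\ge a/c-\eps>a/2$. This gives $\lambda<0$, a contradiction.

Suppose $\lambda\le0$. The monitor earns $\eps^2d'$ and could earn $\eps^2a'$, so $d'\ge a'/c>a'/2$. The tracker then earns $\eps(1-y)$ and could earn $\eps$, so $y\le1/2-2\eta$. Hence $d\le\eps+a/2-2$. This gives $\lambda\ge1-\eps>0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Suppose that a stable profile exists. Put $s_k=\sum_{t\le k}w_tx_t$ and $S=s_K$.

By Lemma~\ref{lem:track}, buyer~1 of level $k$ pays the main seller at most $p_k(x_k+1/M+\eps)$. So, for small $\eps$ and large $M$, the main seller's revenue satisfies $r\le S+1/T$. The same buyer has residual budget $p_ka/2\ge p_k$ at the first $k$ main shards, and $p_k(u+\lambda)\ge p_kx_k$ at all later ones. Lemma~\ref{lem:pay} now bounds two deviations for each $k\in[K]$.
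\begin{itemize}
\item The linear price $p_k$ earns at least $w_k+s_{k-1}$.
\item Length $1-1/M$ at price $p_k$ together with length $1/M$ at price $p_{K+1}$ earns at least $w_k+S-w_kx_k-1/M$.
\end{itemize}
The first deviation with $k=1$ gives $r\ge1/2$, so $S\ge1/4$ for large $T$.

If $c_1$ is finite, the linear price $p_{k+1}$ shows that $w_k\le c_1S-s_k+O(1/T)$ for $k<K$. This also holds for $k=K$, since $w_K=1/K$.

If $c_2$ is finite, use the second deviation with an index $k\le T$ such that $x_k\le1/T$. It gives $(c_2-1)S\ge1-O(1/T)$, and every weight is at most $1$.

Thus, for every $k\in[K]$ and every $s\in[s_{k-1},s_k]$,
\[ w_k\le\min\big(c_1S-s,\,(c_2-1)S\big)+O(1/T), \]
where the implied constant depends only on $c_1$ and $c_2$. Consequently,
\[ 1\ge\sum_{k\le K}x_k=\sum_{k\le K}\frac{s_k-s_{k-1}}{w_k}\ge\int_0^1\frac{ds}{\min(c_1-s,c_2-1)+O(1/T)}. \]
The right side tends to $J(c_1,c_2)>1$ as $T\to\infty$, which is a contradiction for large $T$.
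\end{proof}

\appendix
\section{Details on the Non-Existence of Approximate NE}\label{app:amp}

\begin{proof}[Proof of Lemma~\ref{lem:amp}]
Let $N\ge2$ be a large integer and put $\delta=1/N$. All implied constants below are absolute. Take a $(z,N)$-gadget, and let $H$ be the ratio of its root's highest and lowest prices. Choose an integer $M>\max(G,N,H^N)$, and put
\[ \pi=(c+\delta)A/N\le3\delta. \]

\paragraph{The market.}
The main seller has prices $p_k=M^k$ for $k\in[4]$. For each level $k\in[3]$, add the following.
\begin{itemize}
\item Add $N$ disjoint copies of the gadget, with prices and budgets scaled so that each root has highest price $\pi p_k$. Call these roots the \emph{blockers} of level $k$. Buyers inside a copy value only the datasets of that copy.
\item If $A<1$, add a passive seller with price $(1-A)p_k$.
\item Add $\Lambda w_k/p_k$ identical \emph{level-$k$ buyers} with budget $p_k$. The large number $\Lambda$ is chosen last, in such a way that these counts are integers.
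\end{itemize}
A level-$k$ buyer ranks the main shards $1,\dots,k$ first, and the passive dataset of her level next. She then ranks all shards of blocker $1$, all shards of blocker $2$, and so on up to blocker $N$. The remaining main shards come last, and she values nothing else. Suitable values realize this ranking because $p_{k+1}/p_k>H^N$.

Fix a stable profile and a level $k$, and measure money in units of $p_k$. The first $k$ main shards cost $u$, where $x_k\le u\le\min(1,x_k+\delta)$. Let $d_s\le\pi$ be the total price of blocker $s$'s dataset. Let $g_s$ be the money that a level-$k$ buyer has left on reaching this blocker. Then
\[ g_1=(A-u)^+,\qquad g_{s+1}=(g_s-d_s)^+\quad(s\in[N]), \]
and $g_s$ does not depend on the strategy of blocker $s$.

\paragraph{Paid blockers absorb the remainder.}
Suppose $g_s\ge\pi$. In the original units, blocker $s$ earns at most $\Lambda w_kd_s+B$, where $B$ is the total budget inside her copy and does not depend on $\Lambda$. Her highest linear price would earn at least $\Lambda w_k\pi$. For large $\Lambda$, stability therefore gives
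\[ d_s\ge\pi/(c+\delta)=A/N. \]
If $g_{N+1}\ge\pi$, this would hold for every $s$, and we would get $g_{N+1}=(g_1-\sum_sd_s)^+=0$. Hence $g_{N+1}<\pi$.

So each level-$k$ buyer pays the main seller at most $u+\pi$. Summing over the levels, the main seller's revenue in the original units satisfies
\begin{equation}\label{eq:rev}
r\le\Lambda\big(S+O(\delta)\big).
\end{equation}

\paragraph{Unpaid blockers withdraw.}
Suppose $g_s=0$. Then level-$k$ buyers pay nothing to blocker $s$, whatever her strategy. The other sellers in her copy never sell outside it. So the restriction of the profile to this copy is a stable profile of the gadget. The blocker's most expensive shard therefore has length at most $1-z$, and
\[ d_s\le\pi(1-z+\delta). \]

Let $\nu$ be the number of $s\in[N]$ with $g_s>0$. These are the first $\nu$ blockers, and all but possibly the last of them are paid in full. So $\sum_{s\le\nu}d_s\le g_1+\pi$. We also have $\nu\pi\ge g_1-g_{\nu+1}\ge g_1-\pi$. Hence
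\[ \sum_{s\le N}d_s\le g_1+\pi+(N-\nu)\pi(1-z+\delta)\le g_1+(cA-g_1)(1-z)+O(\delta). \]
Since $A-g_1=\min(u,A)$, it follows that
\[ A-\sum_{s\le N}d_s\ge z\min(u,A)-\theta A-O(\delta). \]

\paragraph{The main seller's deviations.}
Return to the original units. A level-$k$ buyer has residual budget $p_k$ at the first $k$ main shards. At every later main shard, her residual budget is
\[ p_k\Big(A-\sum_sd_s\Big)^+\ge p_k\big(\psi(x_k)-O(\delta)\big). \]
So the linear price $p_k$ earns at least
\[ \Lambda\Big(w_k+\sum_{t<k}w_t\psi(x_t)-O(\delta)\Big). \]

Next, consider length $1-1/M$ at price $p_k$ together with length $1/M$ at price $p_4$. The level-$k$ buyers pay at least $(1-1/M)p_k$ each. The whole dataset costs at least $p_3$, so by Lemma~\ref{lem:pay} every buyer of another level pays at least her residual budget at shard $4$. This deviation therefore earns at least
\[ \Lambda\Big(w_k+\sum_{t\in[3]\setminus\{k\}}w_t\psi(x_t)-O(\delta)\Big). \]

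Comparing these two bounds with~\eqref{eq:rev} proves~\eqref{eq:amp-lin} and~\eqref{eq:amp-plc} for sufficiently large $N$.
\end{proof}

\end{document}
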